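\documentclass[11pt]{article}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title{\textbf{The Generalized Lieb Concavity Theorem\\ via a Linear Majorant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Huang's theorem that $(A,B)\mapsto\trace_k\big[(B^{\frac q2}K^*A^pKB^{\frac q2})^s\big]^{\frac1k}$ is jointly concave for $p,q\in[0,1]$ and $s\in[0,\frac1{p+q}]$. We construct a matrix, linear in $(A,B)$, whose eigenvalues dominate those of $(B^{\frac q2}K^*A^pKB^{\frac q2})^{\frac1{p+q}}$ one by one, with equality at a prescribed point. This takes one scalar integral, a completed square and the min-max principle. Neither complex analysis nor the trace case of the theorem is used. The argument applies to every continuous, monotone, concave symmetric function of the eigenvalues, and it also gives the corresponding theorem for $\exp(H+\sum_ip_i\log A_i)$.
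\end{abstract}

\section{Introduction}

Lieb's concavity theorem \cite{Lieb} asserts that
\begin{equation}\label{eq:Lieb}
(A,B)\ \longmapsto\ \trace[K^*A^pKB^q]
\end{equation}
is jointly concave in the positive semidefinite matrices $A,B$ whenever $p,q\geq0$ and $p+q\leq1$. It settled the Wigner--Yanase--Dyson conjecture, and it underlies the strong subadditivity of quantum entropy \cite{LiebRuskai}. Huang \cite[Theorem 3.2]{Huang} extended it to the joint concavity of
\begin{equation}\label{eq:Huang}
(A,B)\ \longmapsto\ \trace_k\big[(B^{\frac q2}K^*A^pKB^{\frac q2})^s\big]^{\frac1k},\qquad p,q\in[0,1],\quad s\in\big[0,\tfrac1{p+q}\big],
\end{equation}
where the $k$-trace $\trace_k$ is the elementary symmetric polynomial of degree $k$ in the eigenvalues. The motivation was the concavity of $A\mapsto\trace_k[\exp(H+\log A)]^{\frac1k}$, which controls sums of extreme eigenvalues of random matrices \cite{HuangRandom}. In this paper we give an elementary proof of the concavity of \eqref{eq:Huang} in the whole range of parameters.

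The case $k=1$ has a long history. It includes work of Epstein \cite{Epstein}, Carlen and Lieb \cite{CarlenLieb}, and Carlen, Frank and Lieb \cite{CFL}. Proofs for the whole range were given by Hiai \cite{Hiai}, using Pick functions, and by Zhang \cite{Zhang}, using a variational reduction to Lieb's theorem. For general $k$ we know of two approaches. The first, in \cite{Huang,HuangImprovement}, rests on Stein--Hirschman interpolation and H\"older's inequality. The second lifts the trace case to a statement about eigenvalues. In this way Huang \cite{HuangGenerality} treated all monotone concave symmetric functions for $1\leq s\leq\frac1{p+q}$. Recently Zhou \cite{Zhou} lifted the trace theorems of Hiai and Zhang to Horn inequalities and unitary-orbit inequalities, which also imply the concavity of \eqref{eq:Huang}.

Our proof needs neither interpolation nor the trace case. Given a point $(A_0,B_0)$, we write down a matrix $M(A,B)$, linear in $(A,B)$, such that
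\[
\lambda_j\big(B^{\frac q2}K^*A^pKB^{\frac q2}\big)^{\frac1{p+q}}\leq\lambda_j\big(M(A,B)\big)\qquad\text{for all } j,
\]
with equality at $(A_0,B_0)$. Concavity follows at once, and the $k$-trace plays no role until this last step. The construction comes from a matrix form of Bernoulli's inequality $x^p\leq1+p(x-1)$. To prove it we integrate the variational formula for the parallel sum \cite{AndersonDuffin}, as Pusz and Woronowicz \cite{PW} and Kosaki \cite{Kosaki} did in their treatments of \eqref{eq:Lieb}. What we add is the observation that the minimizers in this formula make two matrices diagonal, so that the resulting bound holds in the Loewner order and not only for the trace. The concavity statements below are known; the linear majorant and this proof are, to our knowledge, new.

\subsection*{Outline}
Section \ref{sec:notation} fixes notation and records three elementary properties of symmetric functions. Section \ref{sec:main} states the theorems, proves the Bernoulli inequality, deduces the theorems from it, and compares the argument with earlier ones. The appendix recalls the proof of a classical scalar inequality.

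\section{Notations and $k$-trace}\label{sec:notation}

\subsection{General conventions}
The symbols $\HH_n$, $\HH_n^+$ and $\HH_n^{++}$ stand for the Hermitian, positive semidefinite and positive definite $n\times n$ matrices, and $\preceq$ is the Loewner order. We set $A^0=I$. A linear map is \emph{positive} if it preserves positive semidefiniteness. Eigenvalues are listed in increasing order, $\lambda_1(A)\leq\dots\leq\lambda_n(A)$.

We use two textbook facts \cite{Bhatia}. The first is the min-max principle: $\lambda_j(A)\leq w$ if and only if the quadratic form of $A-wI$ is nonpositive on some subspace of dimension $j$. The second is Birkhoff's theorem: a doubly stochastic matrix is a convex combination of permutation matrices.

\subsection{$k$-trace and concave forms}
Call $\phi:[0,\infty)^m\to\RR$ a \emph{concave form} if it is continuous, concave, invariant under permutations, and nondecreasing in each variable. For $M\in\HH_m^+$ we write $\phi(M)=\phi(\lambda_1(M),\dots,\lambda_m(M))$. If $e_k$ is the elementary symmetric polynomial of degree $k$ and $\phi=e_k^{1/k}$, then $\phi(M)=\trace_k[M]^{\frac1k}$.

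\begin{proposition}\label{prop:forms}
Let $\phi$ be a concave form in $m$ variables.
\begin{itemize}
\item[(i)] For $1\leq k\leq m$, the function $e_k^{1/k}$ is a concave form.
\item[(ii)] For $\theta\in(0,1]$, the function $x\mapsto\phi(x_1^\theta,\dots,x_m^\theta)$ is a concave form.
\item[(iii)] For $M\in\HH_m^+$, we have $\phi(M)\leq\phi(M_{11},\dots,M_{mm})$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is the scalar inequality of Marcus and Lopes \cite{MarcusLopes}; its short proof is in Appendix \ref{app:ML}. Part (ii) holds because $t\mapsto t^\theta$ is increasing and concave. Part (iii) is Schur's argument. If $U$ is a unitary matrix of eigenvectors of $M$, then $M_{ii}=\sum_j|U_{ij}|^2\lambda_j(M)$, and $(|U_{ij}|^2)$ is doubly stochastic. So the diagonal of $M$ is a convex combination of permutations of the eigenvalue vector, and (iii) follows from concavity and symmetry.
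\end{proof}

\section{Proving the Generalized Lieb Concavity Theorem}\label{sec:main}

\subsection{Main Theorems}
For $K\in\CC^{n\times m}$ and $p,q\in[0,1]$, write
\[
T(A,B)=B^{\frac q2}K^*A^pKB^{\frac q2},\qquad (A,B)\in\HH_n^+\times\HH_m^+.
\]

\begin{thm}[Generalized Lieb Concavity Theorem]\label{thm:main}
Let $p,q\in[0,1]$, $s\in[0,\frac1{p+q}]$ and $K\in\CC^{n\times m}$. For every concave form $\phi$, and in particular for $\phi=\trace_k[\,\cdot\,]^{\frac1k}$, the function
\[
(A,B)\ \longmapsto\ \phi\big(T(A,B)^s\big)
\]
is jointly concave on $\HH_n^+\times\HH_m^+$.
\end{thm}

\begin{thm}[Linear majorant]\label{thm:majorant}
Let $p,q\in(0,1)$, let $K\in\CC^{n\times m}$ have rank $m$, and fix $(A_0,B_0)\in\HH_n^{++}\times\HH_m^{++}$. There is a linear map $M:\HH_n\times\HH_m\to\HH_m$ such that, for all $(A,B)\in\HH_n^{++}\times\HH_m^{++}$, we have $M(A,B)\succeq0$ and
\begin{equation}\label{eq:majorant}
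\lambda_j\big(T(A,B)\big)^{\frac1{p+q}}\leq\lambda_j\big(M(A,B)\big),\qquad 1\leq j\leq m.
\end{equation}
Moreover, $M(A_0,B_0)$ is diagonal, and equality holds in \eqref{eq:majorant} at $(A_0,B_0)$ for every $j$.
\end{thm}

\begin{thm}\label{thm:exp}
Let $H\in\HH_n$, and let $p_1,\dots,p_\ell\geq0$ satisfy $\sum_ip_i\leq1$. For every concave form $\phi$, the function
\[
(A_1,\dots,A_\ell)\ \longmapsto\ \phi\Big(\exp\Big(H+\sum_{i=1}^\ell p_i\log A_i\Big)\Big)
\]
is jointly concave on $(\HH_n^{++})^\ell$.
\end{thm}

For the $k$-trace, Theorems \ref{thm:main} and \ref{thm:exp} are Theorems 3.2 and 3.3 of \cite{Huang}, and the case $q=0$ of Theorem \ref{thm:main} is Lemma 3.1 there. We first prove Theorem \ref{thm:majorant} and then deduce Theorem \ref{thm:main}. Theorem \ref{thm:exp} is a by-product and is not needed for the other two.

\subsection{A Matrix Bernoulli Inequality}
All three theorems come from the following lemma. For $1\times1$ matrices it is Bernoulli's inequality, with $L(A)=AD/C$.

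\begin{lemma}\label{lem:Bernoulli}
Let $p\in(0,1)$, $C\in\HH_n^{++}$ and $X\in\CC^{n\times m}$. Suppose that $X^*C^pX=D^p$, where $D=\mathrm{diag}(d_1,\dots,d_m)$ and all $d_j>0$. Then there is a positive linear map $L:\HH_n\to\HH_m$ with $L(C)=D$ and
\begin{equation}\label{eq:Bernoulli}
w^{-p}X^*A^pX\ \preceq\ I+p\Big(\frac{L(A)}{w}-I\Big)\qquad\text{for all }A\in\HH_n^{++},\ w>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $d\mu(t)=\frac{\sin\pi p}{\pi}\,t^{p-2}\,dt$ on $(0,\infty)$. Euler's integral $\int_0^\infty\frac{t^{p-1}}{1+t}\,dt=\frac{\pi}{\sin\pi p}$ gives
\begin{equation}\label{eq:Euler}
\int\frac{a\,tw}{a+tw}\,d\mu(t)=a^pw^{1-p},\qquad a,w>0.
\end{equation}
For any $u>0$ and $Y\in\CC^{n\times m}$,
\begin{equation}\label{eq:square}
X^*\,uA(A+uI)^{-1}X\ \preceq\ Y^*AY+u\,(X-Y)^*(X-Y),
\end{equation}
because the difference of the two sides is $R^*(A+uI)R$ with $R=Y-u(A+uI)^{-1}X$.

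Let $x_j$ be the $j$th column of $X$. Let $Y_t$ be the matrix with columns $td_j(C+td_jI)^{-1}x_j$, so that $X-Y_t$ has columns $C(C+td_jI)^{-1}x_j$. Define
\[
L(A)=\frac1p\int Y_t^*AY_t\,d\mu(t),\qquad N=\int t\,(X-Y_t)^*(X-Y_t)\,d\mu(t).
\]
These integrals converge, since $\|Y_t\|=O(\min\{t,1\})$ and $\|X-Y_t\|=O(\min\{1,1/t\})$. The map $L$ is linear and positive. Taking $u=tw$ and $Y=Y_t$ in \eqref{eq:square} and integrating by means of \eqref{eq:Euler}, we get
\[
w^{1-p}X^*A^pX\ \preceq\ pL(A)+wN.
\]
It remains to show that $L(C)=D$ and $N=(1-p)I$.

The entries of these matrices are $pL(C)_{ij}=x_i^*f_{ij}(C)x_j$ and $N_{ij}=x_i^*g_{ij}(C)x_j$, where
\[
f_{ij}(c)=\int\frac{c\,t^2d_id_j}{(c+td_i)(c+td_j)}\,d\mu(t),\qquad
g_{ij}(c)=\int\frac{c^2\,t}{(c+td_i)(c+td_j)}\,d\mu(t).
\]
The substitution $t\mapsto ct$ shows that $f_{ij}(c)$ and $g_{ij}(c)$ are constant multiples of $c^p$. Since $x_i^*C^px_j=0$ for $i\neq j$, both $L(C)$ and $N$ are diagonal. Differentiating \eqref{eq:Euler} in $a$ and in $w$ at $(a,w)=(c,d_j)$ gives
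\[
f_{jj}(c)=p\,c^pd_j^{1-p},\qquad g_{jj}(c)=(1-p)\,c^pd_j^{-p}.
\]
As $x_j^*C^px_j=d_j^p$, we obtain $L(C)_{jj}=d_j$ and $N_{jj}=1-p$.
\end{proof}

\subsection{Proof of Main Results}
The map $L$ does not depend on $w$, so we may choose a different $w$ for each eigenvalue. This use of tangent lines with the min-max principle is in the spirit of the eigenvalue Jensen inequalities of Aujla and Bourin \cite{AujlaBourin}. The splitting of $K$ below is the optimal one in Zhang's variational formula \cite{Zhang}, and the step that recombines the two factors is a form of the arithmetic--geometric mean inequality of Bhatia and Kittaneh \cite{BhatiaKittaneh}. We do not need to quote any of these results.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:majorant}}]
Take a singular value decomposition $A_0^{\frac p2}KB_0^{\frac q2}=UD^{\frac{p+q}2}V^*$, where $U\in\CC^{n\times m}$ satisfies $U^*U=I$, $V$ is unitary, and $D\in\HH_m^{++}$ is diagonal. Put $X=A_0^{-\frac p2}UD^{\frac p2}$ and $Z=B_0^{-\frac q2}VD^{\frac q2}$. Then
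\[
K=XZ^*,\qquad X^*A_0^pX=D^p,\qquad Z^*B_0^qZ=D^q.
\]
Let $L_1$ and $L_2$ be the maps that Lemma \ref{lem:Bernoulli} associates with $(p,A_0,X)$ and $(q,B_0,Z)$, and set
\[
M(A,B)=\frac{pL_1(A)+qL_2(B)}{p+q}.
\]
We have $M(A_0,B_0)=D$ and $T(A_0,B_0)=VD^{p+q}V^*$, which proves the assertions about $(A_0,B_0)$.

Now fix positive definite $A,B$, and write $T=T(A,B)$ and $M=M(A,B)\succeq0$. The matrix $W=B^{\frac q2}Z$ is invertible, with $W^*W=Z^*B^qZ$ and $T=W(X^*A^pX)W^*$. Adding the two instances of \eqref{eq:Bernoulli} gives, for every $w>0$,
\[
w^{-p}X^*A^pX+w^{-q}W^*W\ \preceq\ 2I+\frac{p+q}{w}\,(M-wI).
\]
Since $x\geq2-x^{-1}$ for $x>0$, we have $w^{-q}W^*W\succeq2I-w^q(W^*W)^{-1}$. Insert this, cancel $2I$, and multiply by $W$ on the left and $W^*$ on the right:
\begin{equation}\label{eq:inertia}
w^{-p}\big(T-w^{p+q}I\big)\ \preceq\ \frac{p+q}{w}\,W(M-wI)W^*.
\end{equation}
Let $w>\lambda_j(M)$. The form of $M-wI$ is nonpositive on a subspace $E$ of dimension $j$. By \eqref{eq:inertia}, the form of $T-w^{p+q}I$ is nonpositive on $(W^*)^{-1}E$. Hence $\lambda_j(T)\leq w^{p+q}$, and letting $w$ decrease to $\lambda_j(M)$ proves \eqref{eq:majorant}.
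\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:main}}]
The function is constant if $s=0$ or $p+q=0$. Otherwise, Proposition \ref{prop:forms}(ii) with $\theta=s(p+q)$ reduces the claim to the concavity of $\phi\circ F$, where $F=T^{\frac1{p+q}}$.

Assume first that $p,q\in(0,1)$ and that $K$ has rank $m$. Let $z_1,z_2\in\HH_n^{++}\times\HH_m^{++}$ and $\tau\in[0,1]$, and take $M$ from Theorem \ref{thm:majorant} at the point $z_0=\tau z_1+(1-\tau)z_2$. The function $G(z)=\phi\big(M(z)_{11},\dots,M(z)_{mm}\big)$ is concave, because $M$ is linear. By \eqref{eq:majorant} and Proposition \ref{prop:forms}(iii),
\[
\phi(F(z))\leq\phi(M(z))\leq G(z),
\]
and both inequalities are equalities at $z_0$. Therefore
\begin{equation}\label{eq:touch}
\tau\phi(F(z_1))+(1-\tau)\phi(F(z_2))\leq\tau G(z_1)+(1-\tau)G(z_2)\leq G(z_0)=\phi(F(z_0)).
\end{equation}

The remaining cases are limits of this one. We may assume $n\geq m$: otherwise, replace $A$ by $A\oplus0$ and append $m-n$ zero rows to $K$, which leaves $T$ unchanged. Matrices of rank $m$ are then dense in $\CC^{n\times m}$. For positive definite $A,B$, the matrix $F(A,B)$ is continuous in $(p,q,K)$ as long as $p+q>0$, so concavity on $\HH_n^{++}\times\HH_m^{++}$ extends to all such $p,q\in[0,1]$ and all $K$. Finally, continuity in $(A,B)$ extends it to $\HH_n^+\times\HH_m^+$.
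\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:exp}}]
We may assume $\sum_ip_i=1$, by adding one more variable and later fixing it at $I$. Fix $C_1,\dots,C_\ell\in\HH_n^{++}$, and work in an orthonormal basis in which $D=\exp(H+\sum_ip_i\log C_i)$ is diagonal. For $r\in(0,1)$, apply Lemma \ref{lem:Bernoulli} with exponent $r$ to $C=C_i$ and $X=C_i^{-\frac r2}D^{\frac r2}$. This gives positive linear maps $L_{i,r}$ with $L_{i,r}(C_i)=D$ and
\[
\frac1r\Big(w^{-r}D^{\frac r2}C_i^{-\frac r2}A^rC_i^{-\frac r2}D^{\frac r2}-I\Big)\ \preceq\ \frac{L_{i,r}(A)}{w}-I.
\]
These maps are bounded uniformly in $r$, since $-aC_i\preceq A\preceq aC_i$ implies $-aD\preceq L_{i,r}(A)\preceq aD$. Along some sequence $r\to0$ they converge to a positive linear map $L_i$ with $L_i(C_i)=D$, and
\[
\log A-\log C_i+\log D-(\log w)I\ \preceq\ \frac{L_i(A)}{w}-I.
\]
Put $A=A_i$, multiply by $p_i$ and sum. With $M=\sum_ip_iL_i(A_i)$, the result is
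\[
H+\sum_ip_i\log A_i-(\log w)I\ \preceq\ \frac1w\,(M-wI),\qquad w>0.
\]
As before, the min-max principle gives $\lambda_j\big(\exp(H+\sum_ip_i\log A_i)\big)\leq\lambda_j(M)$ for all $j$. At $(C_1,\dots,C_\ell)$ both matrices equal $D$. The argument for \eqref{eq:touch} now applies unchanged.
\end{proof}

\subsection{A Corollary}
The linear majorant also gives a unitary-orbit inequality directly. It is a case of a theorem of Zhou \cite{Zhou}, who derives it from the trace case and the theory of Horn inequalities.

\begin{corollary}
Let $p,q\in[0,1]$ with $p+q>0$, let $K\in\CC^{n\times m}$, and put $F=T^{\frac1{p+q}}$. For any $z_1,z_2\in\HH_n^+\times\HH_m^+$ and $\tau\in[0,1]$, there are unitary matrices $U_1,U_2$ with
\[
\tau\,U_1F(z_1)U_1^*+(1-\tau)\,U_2F(z_2)U_2^*\ \preceq\ F\big(\tau z_1+(1-\tau)z_2\big).
\]
\end{corollary}

\begin{proof}
In the setting of Theorem \ref{thm:majorant}, take $M$ at $z_0=\tau z_1+(1-\tau)z_2$. By \eqref{eq:majorant} there are unitary $V_i$ with $V_iF(z_i)V_i^*\preceq M(z_i)$. The weighted average of the right sides is $M(z_0)$, which is unitarily similar to $F(z_0)$. The general case follows from the limits in the proof of Theorem \ref{thm:main} and the compactness of the unitary group.
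\end{proof}

\subsection{Revisiting previous proofs}
The proof in \cite{Huang} transfers the Stein--Hirschman theorem and H\"older's inequality to the $k$-trace through exterior powers. It combines interpolation with the operator concavity of powers to treat $q=0$, and then passes to two variables by Zhang's method. The concavity of $\trace_k[\,\cdot\,]^{\frac1k}$ itself is taken from the Alexandrov--Fenchel inequality for mixed discriminants. None of these theorems is used above.

The shortest route that we can assemble from the later literature has five stages:
\begin{enumerate}
\item Lieb's theorem, for instance by Ando's tensor argument \cite{Ando};
\item the variational formula of Carlen and Lieb \cite{CarlenLieb}, which gives the concavity of $\trace[(K^*A^pK)^s]$;
\item Zhang's variational formula \cite{Zhang}, which gives the trace case in two variables;
\item a formula expressing partial sums of eigenvalues as infima of trace functions \cite{HuangGenerality,Zhou};
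\item a majorization argument, which passes from these sums to $\phi$.
\end{enumerate}
Hiai's Pick-function proof \cite{Hiai} can replace the first three. The last two are needed because the earlier stages control only a trace.

Our proof avoids taking a trace in the first place. The $(j,j)$ entry of \eqref{eq:Bernoulli} involves only the column $x_j$, and it is an instance of the classical variational bound behind Lieb's theorem \cite{PW,Kosaki}. The scaling argument in Lemma \ref{lem:Bernoulli} shows that the off-diagonal entries of $L(C)$ and $N$ vanish, so the full matrix inequality needs no further estimate. The single congruence \eqref{eq:inertia} then does the work of stages 2--4. We note that \cite{Hiai,Zhou} also treat general positive maps in place of $A\mapsto K^*AK$, as well as ranges of convexity; we do not address those extensions.

\appendix
\section{The Marcus--Lopes Inequality}\label{app:ML}
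For completeness we prove Proposition \ref{prop:forms}(i), following \cite{MarcusLopes}; see also \cite{Sra}. Only concavity needs proof, and by continuity we may take $x\in(0,\infty)^m$. Put $e_0=1$ and $r_k=e_k/e_{k-1}$, and let $x^{(i)}$ be $x$ with its $i$th entry deleted. For $2\leq k\leq m$, the identities
\[
k\,e_k(x)=\sum_ix_i\,e_{k-1}(x^{(i)}),\qquad e_{k-1}(x)=e_{k-1}(x^{(i)})+x_i\,e_{k-2}(x^{(i)})
\]
give
\[
k\,r_k(x)=\sum_{i=1}^m\frac{x_i\,r_{k-1}(x^{(i)})}{x_i+r_{k-1}(x^{(i)})}.
\]
The function $\frac{ab}{a+b}=\min_{y\in\RR}\big(ay^2+b(1-y)^2\big)$ is concave and nondecreasing in $a,b>0$. Since $r_1$ is linear, induction on $k$ shows that every $r_k$ is concave. Hence $e_k^{1/k}=(r_1\cdots r_k)^{1/k}$ is a geometric mean of positive concave functions, and so it is concave. \qed

\end{document}
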